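\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ovl}{\overline}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Xob}{X_{\mathrm{ob}}}
\newcommand{\Net}{\mathbf{Net}}
\newcommand{\Alg}{\mathbf{Alg}}

\theoremstyle{plain}
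\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\title{\textsc{The $C_0(X)$-algebra of a net: faithfulness and range}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruzzi and Vasselli associated a $C_0(X)$-algebra $\sA$ with each net of $\rC^*$-algebras over a base
$K$ of a space $X$, and showed that injective nets embed in $\sA$ as nets of local sections.
We determine exactly the bases for which the hypothesis of injectivity can be removed:
they are those in which every connected upper set with a lower bound is simply connected.
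Over such a base all nets are injective and $\sA$ is always a continuous bundle.
We also determine exactly the bases for which every locally unital $C_0(X)$-algebra comes from a net,
and prove that these algebras then form a localization of the category of nets.
The small geodesic balls of a closed Riemannian manifold form a base of the first kind in dimension one,
and of the second kind in every higher dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected, locally compact Hausdorff space, and fix a base $K$ of relatively compact open sets,
ordered by inclusion. A \emph{net} $(\cA,\jmath)_K$ consists of unital $\rC^*$-algebras $\cA_Y$, $Y\in K$,
with coherent unital embeddings $\jmath_{Y'Y}:\cA_Y\to\cA_{Y'}$ for $Y\subseteq Y'$.
In algebraic quantum field theory $X$ is a spacetime and $\cA_Y$ describes the measurements available in $Y$.
Outside Minkowski spacetime $K$ is often not directed, so there is no inductive limit containing
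all the local algebras, and other global objects are needed \cite{Fre90,BR09,RV12}.

\medskip

A geometric one was constructed by Ruzzi and Vasselli. The main result of \cite{RV} is a functor
\[
L:(\cA,\jmath)_K\longmapsto \sA
\]
from nets to $C_0(X)$-algebras, together with a universal map $\tau$ sending the elements of $\cA_Y$
to sections of $\sA$ over $Y$. They prove that $\tau$ is a monomorphism when the net is \emph{injective},
that is, when it is already known to have a faithful representation \cite[Prop.~4.13]{RV}.
They identify $\sA$ as a locally constant bundle when all the $\jmath_{Y'Y}$ are invertible.
This leaves two questions. Does $\tau$ remain faithful without the hypothesis of injectivity?
And which $C_0(X)$-algebras are obtained?

\medskip

Both answers depend on one feature of the order of $K$. Call an \emph{obstruction} a connected,
upward closed subset of $K$ that has a lower bound and is not simply connected.
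Let $\Xob\subseteq X$ be the union of the sets $Y\in K$ that are lower bounds of obstructions.
We prove the following.
\begin{itemize}
\item[(i)] $\tau$ is a monomorphism for every net if, and only if, $\Xob=\emptyset$.
In this case every net is injective, and $\sA$ is a continuous subbundle of a locally constant bundle
(Theorem \ref{thm.faith}). The criterion also holds pointwise: at a point outside $\Xob$ all nets are
faithfully embedded, while there is a net of non-zero commutative algebras whose $C_0(X)$-algebra
vanishes on all of $\Xob$ (Proposition \ref{prop.point}).
\item[(ii)] The algebra $\sA$ is always locally unital (unital, for compact $X$).
Every locally unital $C_0(X)$-algebra comes from a net if, and only if, $\Xob=X$ and $K$ separates points
in the sense of Definition \ref{def.sep}. In this case the net can be chosen functorially, and $L$ becomes an
equivalence of categories once the morphisms that it sends to isomorphisms are inverted (Theorem \ref{thm.range}).
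\end{itemize}
For the geodesic balls of radius less than $r$, with $r$ below the injectivity radius of a complete
Riemannian manifold, the conditions of (i) hold in dimension one and those of (ii) in every higher dimension
(Theorem \ref{thm.balls}). Moreover, faithfulness fails for \emph{every} base of contractible sets on a spacetime
with a compact Cauchy surface of dimension at least two (Corollary \ref{cor.spacetime}).

\medskip

Behind (i) there is a characterization of the posets, finite or not, over which all nets are injective
(Corollary \ref{cor.poset}). Examples of non-injective nets were given in \cite{RV12}.
In the positive direction, Ruzzi and Vasselli proved that all nets over the intervals of $S^1$ are injective
\cite{RV12b}. From that paper we take the plan of approximating by simpler posets, and the use of large
multiples of the universal representation, an idea of Blackadar \cite{Bla78}.
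The closest combinatorial result is due to Chen \cite{Che16}: all diagrams over a \emph{finite} connected poset
have cocones, in all categories with the amalgamation property, exactly when the components of all upward closed
subsets are simply connected. Our condition is a local form of his, and our induction on minimal elements follows
his proof. His theorem does not cover bases of manifolds, which are infinite, nor representations with holonomy,
which are needed already on the circle. The step that allows us to treat an arbitrary poset is the approximation
of \S\ref{sec.approx}. We know of no earlier result of the type (ii).

\medskip

The nets that we construct for (ii) have no non-zero representations, and for some algebras this cannot be
avoided (Remark \ref{rem.deg}). We do not determine the range of $L$ on injective nets.
As to $K$-homology, we show that the cycles constructed in \cite[Theorem 5.3]{RV} need not exhaust $RK^0(\sA)$,
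but we do not compare this group in general with the $K$-homology of the net studied in \cite{RV13}.

\medskip

The material is arranged in the following way.

In \S\ref{sec.pre} we fix the terminology and review the construction of $\sA$.

In \S\ref{sec.poset} we solve the problem of injectivity over an abstract poset.

In \S\ref{sec.faith} and \S\ref{sec.range} we prove (i) and (ii), respectively.

In \S\ref{sec.ex} we test the criteria on Riemannian manifolds and on spacetimes.
Appendix \ref{app} contains the facts on multiples of the universal representation used in \S\ref{sec.poset}.

\section{Preliminaries}
\label{sec.pre}

Here we collect what is needed about posets, nets and $C_0(X)$-algebras.
Morphisms and representations of unital $\rC^*$-algebras are unital unless we say otherwise,
and the zero algebra counts as unital.

\subsection{Nets of $\rC^*$-algebras}

\paragraph{Posets.}
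Topological terms applied to a poset $K$ refer to its order complex $|K|$, whose simplices are the finite chains.
This gives the same fundamental group as the one used in \cite{RRV09,RV}.
A poset and its opposite have the same order complex, and a poset that is directed upward or downward is
contractible. We put $K^a:=\{o\in K: o\geq a\}$. A subset $\Omega\subseteq K$ is an \emph{upper set} if
$K^a\subseteq\Omega$ for all $a\in\Omega$. Unions, intersections and connected components of upper sets are upper sets.

If $K$ is a base of a space $W$, the homotopy colimit of the elements of $K$ and of their inclusions is weakly
equivalent to $W$ \cite[\S 4]{DI}. Consequently,
\begin{equation}
\label{eq.nerve}
\text{if the elements of the base $K$ are contractible, $|K|$ is weakly equivalent to $W$.}
\end{equation}

\paragraph{Diagrams and nets.}
A \emph{diagram} $(\cA,\jmath)_K$, or simply $\cA$, is a functor from $K$ to unital $\rC^*$-algebras.
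It is a \emph{net} if the structure maps $\jmath_{o'o}:\cA_o\to\cA_{o'}$, $o\leq o'$, are injective,
and a \emph{net bundle} if they are bijective. Morphisms are natural transformations, and $\Net(K)$ is the
category of nets. Over a connected poset, a net has either all its fibres $\cA_o$ zero or none.

A morphism from $\cA$ into a $\rC^*$-algebra $B$ is a family $\phi_o:\cA_o\to B$ with
$\phi_{o'}\circ\jmath_{o'o}=\phi_o$. The \emph{universal $\rC^*$-algebra} of $\cA$ is its colimit,
through which these morphisms factor uniquely. Likewise, the morphisms from a net $\cA$ into net bundles factor
through a canonical morphism $\cA\to\bar\cA$ into the \emph{enveloping net bundle} \cite{RV12}.

\paragraph{Representations.}
A \emph{Hilbert net bundle} is a family of Hilbert spaces $\cH_o$ with unitaries $U_{o'o}:\cH_o\to\cH_{o'}$ such that
$U_{o''o'}U_{o'o}=U_{o''o}$. It is \emph{trivial} if there are a Hilbert space $H$ and unitaries $V_o:H\to\cH_o$ with
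$U_{o'o}V_o=V_{o'}$. Over a simply connected poset all Hilbert net bundles and all $\rC^*$-net bundles are trivial,
because they have no holonomy.

A \emph{representation} $(\pi,U)$ of a net is given by a Hilbert net bundle and representations $\pi_o$ of $\cA_o$
on $\cH_o$ such that
\[
\pi_{o'}\circ\jmath_{o'o}=\ad U_{o'o}\circ\pi_o \ ,\qquad o\leq o' \ .
\]
It is \emph{faithful} if each $\pi_o$ is. A \emph{Hilbert space representation} is a morphism into some $B(H)$.
Over a simply connected poset every representation is unitarily equivalent to one of these.
A net is \emph{injective} if it has a faithful representation, and \emph{degenerate} if it has only the zero representation.

\subsection{The $C_0(X)$-algebra of a diagram}
\label{sec.L}

\emph{Whenever a space $X$ is involved, it is connected, locally compact, Hausdorff and not a single point,
and $K$ is a base of non-empty, relatively compact open sets.}
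Then $K$ is a connected poset, and for each $x\in X$
\[
\omega_x:=\{Y\in K: x\in Y\}
\]
is a downward directed upper set.

\paragraph{Local sections.}
A $C_0(X)$-algebra is a $\rC^*$-algebra $\sB$ with a non-degenerate morphism, possibly not injective, from $C_0(X)$
into the centre of its multiplier algebra. Its fibres are $\sB_x:=\sB/C_x(X)\sB$, where $C_x(X)$ is the ideal
of functions vanishing at $x$. We view $b\in\sB$ as the field $x\mapsto b(x)\in\sB_x$.
The function $\|b(\cdot)\|$ is upper semicontinuous, vanishes at infinity, and has supremum $\|b\|$;
if it is always continuous, $\sB$ is a \emph{continuous bundle}.
A $C_0(X)$-morphism that is injective (bijective) on all fibres is injective (bijective). See \cite{Nil96} for this background.

We call $\sB$ \emph{locally unital} if its fibres are unital and the field $f1$ belongs to $\sB$ for all $f\in C_0(X)$.
These algebras, with the $C_0(X)$-morphisms that are unital on the fibres, form a category $\Alg(X)$.
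For $Y\subseteq X$ open, let $\Gamma(Y,\sB)$ be the $\rC^*$-algebra of bounded fields $s$ on $Y$ such that $fs$,
extended by zero, lies in $\sB$ for all $f\in C_0(Y)$.
A \emph{heteromorphism} $\phi:\cA\nrightarrow\sB$ from a diagram to $\sB\in\Alg(X)$ is a family of morphisms
$\phi_Y:\cA_Y\to\Gamma(Y,\sB)$ such that
\[
\phi_{Y'}(\jmath_{Y'Y}(t))|_Y=\phi_Y(t) \ ,\qquad Y\subseteq Y' \ ,\ t\in\cA_Y \ .
\]

\paragraph{The construction of Ruzzi and Vasselli.}
Given a diagram $\cA$, let $\cA_x$ be the universal $\rC^*$-algebra of its restriction to $\omega_x$,
with canonical maps $\e^x_Y:\cA_Y\to\cA_x$. Put
\[
\tau_Y(t):=(\e^x_Y(t))_{x\in Y} \ ,\qquad t\in\cA_Y \ .
\]
Then $\sA=L\cA$ is the $\rC^*$-subalgebra of $\prod_x\cA_x$ generated by the fields $f\tau_Y(t)$, with $Y\in K$,
$f\in C_0(Y)$ and $t\in\cA_Y$. For nets, the next lemma is a version of \cite[Theorems 4.2, 4.4, Prop.~4.5]{RV}.
We need it for all diagrams, so we include the proof.

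\begin{lemma}
\label{lem.L}
$\sA$ is a locally unital $C_0(X)$-algebra with fibres $\sA_x=\cA_x$, and $\tau:\cA\nrightarrow\sA$ is a heteromorphism.
Each heteromorphism $\phi:\cA\nrightarrow\sB$ factors through $\tau$ by a unique morphism $\bar\phi:\sA\to\sB$ of $\Alg(X)$.
Its fibre at $x$ is given by $\e^x_Y(t)\mapsto\phi_Y(t)(x)$.
\end{lemma}

\begin{proof}
Pointwise multiplication makes $\sA$ a $C_0(X)$-algebra, and a partition of unity shows that $f1\in\sA$ for $f\in C_0(X)$.
Evaluation $\sA\to\cA_x$ is onto and vanishes on $C_x(X)\sA$.

Let $\cU$ be an ultrafilter on $X$ converging to $x$. Each $Y\in\omega_x$ belongs to $\cU$, so the maps $\tau_Y$,
$Y\in\omega_x$, induce a morphism $\theta$ from $\cA_x$ into the ultraproduct $\prod_\cU\cA_z$.
For a generator $T=f\tau_Y(t)$, the element $\theta(T(x))$ is the class of $(T(z))_z$; if $x\notin Y$, both are zero.
The same then holds for all $T\in\sA$, whence $\lim_\cU\|T(z)\|\leq\|T(x)\|$.
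Thus $\|T(\cdot)\|$ is upper semicontinuous. If $T(x)=0$, take $g\in C_c(X)$ with $0\leq g\leq1$, $g(x)=1$ and small support.
Then $\|gT\|$ is as small as we wish, and $T-gT\in C_x(X)\sA$. This proves that $\sA_x=\cA_x$,
and it is now clear that $\tau$ is a heteromorphism.

Given $\phi$, the universal property of $\cA_x$ yields the stated maps $\cA_x\to\sB_x$.
Their product sends $f\tau_Y(t)$ to $f\phi_Y(t)\in\sB$, so it maps $\sA$ into $\sB$.
Uniqueness is checked on the generators.
\end{proof}

In particular $L$ is a functor. We call a morphism $\phi$ of diagrams a \emph{local isomorphism} if $L\phi$ is an
isomorphism, that is, if $\phi$ induces isomorphisms of the universal $\rC^*$-algebras at all points of $X$.

\begin{remark}
In \cite{RV} the section $\tau_Y(t)$ is taken over $\ovl Y$ rather than over $Y$. The algebra $\sA$ is the same.
Our statements on $\tau$ hold with either convention, since we prove either that $\tau_Y$ is faithful at each point
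of $Y$, or that $\sA$ vanishes near $\ovl Y$.
\end{remark}

\begin{remark}
\label{rem.bundle}
If $\cB$ is a net bundle, it is trivial over $\omega_x$, so each $\e^x_Y$ is an isomorphism.
The map $f\otimes t\mapsto f\tau_Y(t)$ from $C_0(Y)\otimes\cB_Y$ to $C_0(Y)L\cB$ is then bijective on fibres, hence an isomorphism.
Over $Y_0\subseteq Y\cap Y'$, $Y_0\in K$, two such charts differ by the constant $\jmath_{Y'Y_0}\circ\jmath_{YY_0}^{-1}$.
So $L\cB$ is a locally constant continuous bundle, as in \cite[Prop.~4.10]{RV}.
\end{remark}

\section{Nets over graph-like posets}
\label{sec.poset}

The aim of this section is to decide when all the nets over a given poset are injective.
No space is involved, and $K$ is any connected poset.

\begin{definition}
\label{def.gl}
An \textbf{obstruction} in $K$ is a connected upper set that is contained in some $K^a$ and is not simply connected.
We say that $K$ is \textbf{graph-like} if it has no obstructions.
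\end{definition}

Upward directed posets are graph-like, because their non-empty upper sets are upward directed.
A graph-like poset need not be simply connected. The name is explained by Proposition \ref{prop.hom}.

\subsection{Approximation by posets of finite height}
\label{sec.approx}

Let $\cA$ be a non-zero net over $K$ and $F\subseteq K$ a finite, non-empty subset.
With the induced order, $F$ need not be graph-like even when $K$ is. We therefore enlarge it to a poset $P$,
possibly infinite but of finite height, over which the net can be extended.

\paragraph{The poset.}
For $\emptyset\neq S\subseteq F$ put $K^S:=\bigcap_{a\in S}K^a$. Let $P$ be the set of all connected components of the
sets $K^S$, ordered by reverse inclusion: $C\preceq C'$ means $C\supseteq C'$.
Each $C\in P$ is a connected upper set of $K$, and it is a component of $K^{S(C)}$, where
\[
S(C):=\{a\in F: C\subseteq K^a\}\neq\emptyset \ .
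\]
Since distinct components of the same set are disjoint,
\begin{equation}
\label{eq.height}
C\prec C' \ \Rightarrow\ S(C)\subsetneq S(C') \ .
\end{equation}
If $o\in K$ lies in some member of $P$, let $q(o)$ be the component of $K^{\{a\in F:\,a\leq o\}}$ containing $o$.
It is contained in every member of $P$ that contains $o$. As $q(o)$ is an upper set,
$o\leq o'$ implies $q(o)\preceq q(o')$.

\paragraph{The net.}
For $C\in P$, let $\cB_C$ be the algebra of sections of $\cA$ over $C$,
\[
\cB_C:=\{(t_o)_{o\in C}: t_o\in\cA_o \ ,\ \jmath_{o'o}(t_o)=t_{o'}\ \text{ for } o\leq o'\} \ .
\]
Since $C$ is connected and the maps $\jmath_{o'o}$ are isometric, $\|t_o\|$ does not depend on $o$.
So $\cB_C$ is a non-zero unital $\rC^*$-algebra, and the restriction maps $y_{C'C}:\cB_C\to\cB_{C'}$, $C\preceq C'$,
are injective. Hence $(\cB,y)_P$ is a net. The map $a\mapsto K^a$ is an order embedding of $F$ into $P$,
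and evaluation at $a$ identifies $\cB_{K^a}$ with $\cA_a$. In this way $\cB$ extends the restriction of $\cA$ to $F$.

\begin{lemma}
\label{lem.triv}
Assume that $K$ is graph-like. Let $C\in P$, and let $\cD$ be a connected component of $\{E\in P: E\succ C\}$.
Then every Hilbert net bundle $(\cH,U)$ over $\cD$ is trivial.
\end{lemma}

\begin{proof}
The union $D:=\bigcup_{E\in\cD}E$ is an upper set of $K$. It is connected, because $\cD$ is connected, each $E$ is connected,
and comparable members of $\cD$ intersect. It lies in $K^a$ for $a\in S(C)$. Hence $D$ is simply connected.

If $o\in E\in\cD$ then $q(o)\succeq E$, so $q(o)\in\cD$. The pullback of $(\cH,U)$ along $q:D\to\cD$ is trivial:
there are unitaries $V_o:H\to\cH_{q(o)}$, $o\in D$, with $U_{q(o')q(o)}V_o=V_{o'}$ for $o\leq o'$.
For $E\in\cD$ and $o\in E$ put
\[
V_E:=U_{q(o)E}^*\,V_o \ :\ H\to\cH_E \ .
\]
If $o\leq o'$, the relation $U_{q(o')E}=U_{q(o')q(o)}U_{q(o)E}$ shows that $o$ and $o'$ give the same unitary.
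As $E$ is connected, $V_E$ does not depend on $o$. Finally, let $E\preceq E'$ and choose $o\in E'\subseteq E$. Then
\[
U_{E'E}V_E=U_{E'E}\,(U_{q(o)E'}U_{E'E})^*\,V_o=V_{E'} \ . \qedhere
\]
\end{proof}

\subsection{Existence of faithful representations}

Fix an infinite cardinal $\kappa$ with $\kappa\geq 2^{\mathrm{card}\,\cB_C}$ for all $C\in P$.
A representation $(\pi,U)$ of $\cB$ over a subset of $P$ is called \emph{saturated} if each $\pi_C$ is saturated
in the sense of Appendix \ref{app}, relative to $\kappa$.

\begin{lemma}
\label{lem.ext}
Assume that $K$ is graph-like. Then every saturated representation of $\cB$ over an upper set $Q\subseteq P$,
possibly empty, extends to a saturated representation over $P$.
\end{lemma}

\begin{proof}
Put $Q_k:=Q\cup\{C\in P:\mathrm{card}\,S(C)\geq k\}$, so that $Q_k=Q$ for $k>\mathrm{card}\,F$ and $Q_1=P$.
Suppose that $(\pi,U)$ has been extended to $Q_{k+1}$, and let $C\in Q_k\setminus Q_{k+1}$.
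By (\ref{eq.height}), every $E\succ C$ belongs to $Q_{k+1}$, and no element of $Q_k$ is strictly below $C$.
We can therefore treat these elements $C$ independently. For each of them we have to define $\pi_C$ and the
unitaries $U_{EC}$, $E\succ C$.

Choose a saturated representation $\pi_C$ of $\cB_C$ on a Hilbert space $\cH_C$.
Let $\cD$ be a component of $\{E:E\succ C\}$, and let $V_E:H\to\cH_E$, $E\in\cD$, be the unitaries given by
Lemma \ref{lem.triv}. The representation
\[
\si:=\ad V_E^*\circ\pi_E\circ y_{EC}
\]
of $\cB_C$ does not change when $E$ is replaced by $E'\succeq E$, so it does not depend on $E\in\cD$.
It is saturated by Lemma \ref{lem.sat}(iii). By Lemma \ref{lem.sat}(i) there is a unitary $Z_\cD:\cH_C\to H$ with
$\ad Z_\cD\circ\pi_C=\si$. Set $U_{EC}:=V_EZ_\cD$ for $E\in\cD$. Then
\[
\ad U_{EC}\circ\pi_C=\pi_E\circ y_{EC} \ ,\qquad U_{E'E}U_{EC}=U_{E'C} \ ,\qquad C\prec E\preceq E' \ ,
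\]
where the second relation holds because $E$ and $E'$ lie in the same component.
This extends $(\pi,U)$ to $Q_k$.
\end{proof}

\begin{theorem}
\label{thm.ext}
Let $K$ be graph-like and $\cA$ a non-zero net over $K$. Let $\Omega\subseteq K$ be an upper set, possibly empty,
and $\rho$ a Hilbert space representation of the restriction of $\cA$ to $\Omega$, acting on $H_\rho$.
Then there are a faithful representation $(\pi,U)$ of $\cA$ and isometries $W_o:H_\rho\to\cH_o$, $o\in\Omega$, such that
\begin{equation}
\label{eq.W}
U_{o'o}W_o=W_{o'} \ ,\qquad \pi_o(t)W_o=W_o\rho_o(t) \ ,\qquad o\in\Omega \ ,\ o\leq o' \ ,\ t\in\cA_o \ .
\end{equation}
In particular, $\cA$ is injective.
\end{theorem}

\begin{proof}
Fix a finite non-empty $F\subseteq K$, construct $P$ and $\cB$ as above, and take $\kappa\geq\dim H_\rho$.
The set $Q:=\{C\in P:C\subseteq\Omega\}$ is an upper set of $P$.
For $C\in Q$ and $t\in\cB_C$, the operator $\rho_o(t_o)$ does not depend on $o\in C$.
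So $\rho$ defines a Hilbert space representation $\tilde\rho$ of $\cB$ over $Q$.

Lemma \ref{lem.ext}, applied to the empty upper set, gives a saturated representation of $\cB$ over $P$.
The direct sum of its restriction to $Q$ with $\tilde\rho$ is saturated by Lemma \ref{lem.sat}(ii).
We extend this direct sum to $P$, again by Lemma \ref{lem.ext}, and then restrict it to $F\subseteq P$.
The result is a faithful representation $(\pi^F,U^F)$ of $\cA$ over $F$, on Hilbert spaces $\cH^F_o$.
For $o\in F\cap\Omega$ we have $K^o\in Q$, and the inclusions of the summand $H_\rho$ are isometries $W^F_o$
that satisfy (\ref{eq.W}) on $F\cap\Omega$.

Now let $\cU$ be an ultrafilter on the set of finite non-empty subsets of $K$ that contains $\{F:o\in F\}$ for every $o\in K$.
Define $\cH_o$, $\pi_o(t)$, $U_{o'o}$ and $W_o$ as the ultraproducts along $\cU$ of
$\cH^F_o$, $\pi^F_o(t)$, $U^F_{o'o}$ and $W^F_o$, each of which is defined for $\cU$-almost all $F$.
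Every relation to be checked involves at most three elements of $K$, so it holds for almost all $F$ and passes to the
ultraproduct. Finally, $\|\pi_o(t)\|=\lim_\cU\|\pi^F_o(t)\|=\|t\|$.
\end{proof}

\subsection{The net of the obstructions}
\label{sec.T}

We turn to the converse. Let $D\subseteq K$ be a connected upper set that is not simply connected.
For $o\in D$, let $E_o$ be the fibre over $o$ of the universal covering of $|D|$.
Lifting edges gives bijections $E_o\to E_{o'}$, $o\leq o'$, compatible with composition. We set
\[
\cT^D_o:=\ell^\infty(E_o)\quad\text{for } o\in D \ ,\qquad \cT^D_o:=\bC\quad\text{for } o\notin D \ .
\]
The structure maps are induced by those bijections on $D$, and are the unital inclusions otherwise.
As $D$ is an upper set, $\cT^D$ is a net over $K$.

\begin{lemma}
\label{lem.T}
Every morphism $\phi$, unital or not, from the restriction of $\cT^D$ to $D$ into a $\rC^*$-algebra is zero.
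\end{lemma}

\begin{proof}
Let $o\in D$. A non-trivial element of $\pi_1(D,o)$ acts on $E_o$ as a permutation $g$ without fixed points.
Following $\phi$ along the edges of a loop that represents it, we find $\phi_o(1_I)=\phi_o(1_{gI})$ for all $I\subseteq E_o$.
Each orbit of $g$ is a line or a cycle of length at least two, so it can be properly coloured with three colours.
Thus there is a partition $E_o=I_1\sqcup I_2\sqcup I_3$ with $I_k\cap gI_k=\emptyset$. Then
$\phi_o(1_{I_k})=\phi_o(1_{I_k})\phi_o(1_{gI_k})=0$ for each $k$, and therefore $\phi_o(1)=0$.
\end{proof}

Let $\cT$ be the tensor product of the nets $\cT^D$, as $D$ runs over the obstructions of $K$,
with $\cT=\bC$ if there are none. It is a net of non-zero commutative $\rC^*$-algebras, and it contains each factor unitally.
By the lemma,
\begin{equation}
\label{eq.T}
\text{every morphism from $\cT|_D$ into a $\rC^*$-algebra is zero, for each obstruction $D$.}
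\end{equation}

\begin{corollary}
\label{cor.poset}
For a connected poset $K$ the following are equivalent:
\textbf{(i)} $K$ is graph-like;
\textbf{(ii)} every net over $K$ is injective;
\textbf{(iii)} no non-zero net of commutative $\rC^*$-algebras over $K$ is degenerate.
\end{corollary}

\begin{proof}
Theorem \ref{thm.ext} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is obvious.
Suppose that $D\subseteq K^a$ is an obstruction. Since $K^a$ is simply connected, any representation of $\cT$ is
equivalent over $K^a$ to a Hilbert space representation. By (\ref{eq.T}) it vanishes on $D$, and hence on the connected
poset $K$. So (iii) fails.
\end{proof}

\section{From nets to $C_0(X)$-algebras: faithfulness}
\label{sec.faith}

We now return to a base $K$ of a space $X$, and give the exact scope of the embedding theorem of \cite{RV}.
Consider the open set
\[
\Xob:=\bigcup\,\{Y\in K: K^Y\text{ contains an obstruction}\} \ .
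\]
Since $\omega_x$ is an upper set, $x\in\Xob$ if and only if $\omega_x$ is not graph-like.
Moreover, $\Xob=\emptyset$ if and only if $K$ is graph-like.

\begin{proposition}
\label{prop.point}
If $x\notin\Xob$, then $\e^x_Y:\cA_Y\to\sA_x$ is injective for every net $\cA$ and every $Y\in\omega_x$.
If $x\in\Xob$, then $\cT_x=0$.
\end{proposition}

\begin{proof}
Let $x\notin\Xob$. By Corollary \ref{cor.poset}, the restriction of $\cA$ to $\omega_x$ has a faithful representation.
As $\omega_x$ is simply connected, we may take it to be a Hilbert space representation. It then factors through $\e^x$,
so each $\e^x_Y$ is injective. If $x\in\Xob$, then $\omega_x$ contains an obstruction.
By (\ref{eq.T}) the canonical morphism $\e^x$ of $\cT$ sends the unit to zero, so $\cT_x=0$.
\end{proof}

\begin{theorem}
\label{thm.faith}
The following conditions on the base $K$ are equivalent:
\begin{itemize}
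\item[(i)] $K$ is graph-like;
\item[(ii)] every net over $K$ is injective;
\item[(iii)] $\tau:\cA\nrightarrow\sA$ is a monomorphism for every net $\cA$ over $K$;
\item[(iv)] $\tau$ is a monomorphism for every net of commutative $\rC^*$-algebras over $K$.
\end{itemize}
Assume that they hold, and let $\cA$ be any net. Then $\|\tau_Y(t)(x)\|=\|t\|$ for all $t\in\cA_Y$ and $x\in Y$.
Furthermore, the canonical morphism $\sA\to L\bar\cA$ is injective on every fibre.
So $\sA$ is a continuous bundle, contained in the locally constant bundle of the enveloping net bundle.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Corollary \ref{cor.poset}.
Proposition \ref{prop.point} shows that (i) implies the equality of norms, hence (iii), and (iii) implies (iv).
If (i) fails, choose $Y\in K$ with $\ovl Y\subseteq\Xob$. All the fibres of $L\cT$ over $\Xob$ vanish.
So $\tau_Y=0$ although $\cT_Y\neq0$, and (iv) fails.

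Assume (i), and let $\cA$ be a non-zero net and $x\in X$. A faithful representation of $\cA_x$ defines a Hilbert space
representation $\rho$ of $\cA$ over $\Omega=\omega_x$. Let $(\pi,U)$ and $W_Y$ be as in Theorem \ref{thm.ext},
and let $V_Y:H\to\cH_Y$ trivialize the Hilbert net bundle over $\omega_x$.
By (\ref{eq.W}), the isometry $V_Y^*W_Y$ does not depend on $Y\in\omega_x$, and it intertwines $\rho_Y$ with
$\ad V_Y^*\circ\pi_Y$. Hence the representation of $\cA_x$ defined by the family $\ad V_Y^*\circ\pi_Y$ is faithful.
On the other hand, $\pi$ is a morphism into the net bundle with fibres $B(\cH_Y)$, so it factors through $\bar\cA$.
Therefore that faithful representation of $\cA_x$ factors through $\cA_x\to\bar\cA_x$, and this map is injective.

It follows that each $T\in\sA$ has the same norm function as its image in $L\bar\cA$.
The latter is continuous by Remark \ref{rem.bundle}.
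\end{proof}

\section{From $C_0(X)$-algebras to nets}
\label{sec.range}

In this section we reverse the direction of $L$. We first associate with a $C_0(X)$-algebra a diagram of sections,
and decide when the algebra can be recovered from it. The structure maps of this diagram are not injective in general.
In a second step we use the net $\cT$ to make them injective without changing the $C_0(X)$-algebra.

\subsection{The diagram of a $C_0(X)$-algebra}

Let $\sB\in\Alg(X)$. For $Y\in K$ we define $(R\sB)_Y$ as the $\rC^*$-algebra of bounded families
\[
s=(s_{Y'})_{Y'\in K^Y} \ ,\qquad s_{Y'}\in\Gamma(Y',\sB) \ ,\qquad s_{Y''}|_{Y'}=s_{Y'}\ \text{ for } Y\subseteq Y'\subseteq Y'' \ .
\]
The structure maps forget the components indexed by the sets that do not contain the larger region.
This defines a functor $R$ from $\Alg(X)$ to diagrams. There are a natural heteromorphism and, for each diagram $\cA$,
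a natural morphism,
\[
\lambda:R\sB\nrightarrow\sB \ ,\quad \lambda_Y(s):=s_Y \ ;\qquad\quad
\eta:\cA\to R\sA \ ,\quad \eta_Y(t):=(\tau_{Y'}(\jmath_{Y'Y}(t)))_{Y'\in K^Y} \ .
\]
Since $\lambda\circ\eta=\tau$, Lemma \ref{lem.L} gives
\begin{equation}
\label{eq.tri}
\bar\lambda\circ L\eta=\id_\sA \ .
\end{equation}
A global section $m\in\Gamma(X,\sB)$ defines by restriction an element $\iota(m)$ of each $(R\sB)_Y$,
and these elements correspond under the structure maps. This applies to the elements of $\sB$, and to the functions
$f\in C_b(X)$, for which $\iota(f)$ is central. Once a point $x$ is fixed, we write $[s]$ for $\e^x_Y(s)\in(R\sB)_x$.

The diagram $\cR:=R(C_0(X))$ depends only on $X$ and $K$. Its fibre $\cR_Y$ consists of the bounded continuous functions
on the space obtained by gluing the sets $Y'\in K^Y$ along their inclusions.

\begin{definition}
\label{def.sep}
The base $K$ is \textbf{separating} if $\cR_x=\bC$ for every $x\in X$.
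\end{definition}

\begin{lemma}
\label{lem.sep}
The following are equivalent:
\begin{itemize}
\item[(i)] $K$ is separating;
\item[(ii)] $[\iota(f)]=f(x)1$ in $\cR_x$ for all $x\in X$ and $f\in C_b(X)$;
\item[(iii)] $\bar\lambda:LR\sB\to\sB$ is an isomorphism for every $\sB\in\Alg(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sB=C_0(X)$, the fibre of $\bar\lambda$ at $x$ is a character of $\cR_x$ that sends $[\iota(f)]$ to $f(x)$.
This gives (iii)$\Rightarrow$(i)$\Rightarrow$(ii).

Assume (ii) and fix $x$. Applying $R$ to the morphism $C_0(X)\to\sB$, we see that $[\iota(f)]=f(x)1$ also holds in $(R\sB)_x$.
Let $Y\in\omega_x$ and $s\in(R\sB)_Y$. Take $g\in C_c(Y)$ with $0\leq g\leq1$ and $g(x)=1$.
Each component of $s$ agrees with $s_Y$ on the support of $g$, so $\iota(g)s=\iota(gs_Y)$ with $gs_Y\in\sB$. Hence
\[
[s]=[\iota(g)s]=[\iota(gs_Y)] \ .
\]
Thus the range of the $*$-morphism $\sB\to(R\sB)_x$, $b\mapsto[\iota(b)]$, contains all the generators, and this morphism is onto.
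Taking $s=\iota(b)$ gives $\|[\iota(b)]\|\leq\|gb\|$. If we shrink the support of $g$, upper semicontinuity yields
$\|[\iota(b)]\|\leq\|b(x)\|$. Since the fibre of $\bar\lambda$ at $x$ sends $[\iota(b)]$ to $b(x)$,
it is isometric and onto. This proves (iii).
\end{proof}

The next lemma gives two ways of verifying the condition. The first is geometric, and uses the \emph{star}
$\st(Y):=\bigcup_{Y'\in K^Y}Y'$ of an element $Y\in K$.

\begin{lemma}
\label{lem.crit}
The base $K$ is separating in each of the following cases:
\begin{itemize}
\item[(i)] all stars are relatively compact, and $\bigcap_{Y\in\omega_x}\ovl{\st(Y)}=\{x\}$ for all $x\in X$;
\item[(ii)] for each closed set $Z\subseteq X$ there is a net whose $C_0(X)$-algebra is isomorphic to $C_0(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$, and let $\si$ be an irreducible representation of $\cR_x$. The elements $[\iota(f)]$ are central, so
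$\si[\iota(f)]=f(z)1$, $f\in C_b(X)$, for some point $z$ of the Stone--\v Cech compactification $\beta X$.
By Lemma \ref{lem.sep} it suffices to prove that $z=x$.

(i) Let $Y\in\omega_x$. If $f$ vanishes on $\st(Y)$, then $\iota(f)=0$ in $\cR_Y$, so $f(z)=0$.
Hence $z$ lies in the closure of $\st(Y)$ in $\beta X$, which is the compact set $\ovl{\st(Y)}\subseteq X$.
As $Y$ is arbitrary, $z=x$.

(ii) Suppose that $z\neq x$. Choose a real function $h\in C_b(X)$ with $h(z)=1$ that vanishes on an open neighbourhood $V$ of $x$.
Put $Z:=X\setminus V$, and let $\cA$ be a net with $\sA\simeq C_0(Z)$. Then $\cA_x=0$.
For $t\in\cA_Y$, the components of $\eta_Y(t)$ are bounded continuous functions on the sets $Y'\cap Z$.
Multiplied by $h$ and extended by zero, they become continuous on $Y'$, because $h$ vanishes on $\ovl V$.
They define an element $h\eta_Y(t)\in\cR_Y$. Put
\[
\rho_Y(t):=\si[h\eta_Y(t)] \ ,\qquad Y\in\omega_x \ ,\ t\in\cA_Y \ .
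\]
These maps are linear, preserve adjoints, and are compatible with the structure maps. We have
\[
(h\eta_Y(t))\,(h\eta_Y(t'))=\iota(h)\,(h\eta_Y(tt')) \ ,\qquad h\eta_Y(1)=\iota(h) \ ,\qquad \si[\iota(h)]=1 \ ,
\]
so they are also multiplicative and unital. Thus $\rho$ is a non-zero Hilbert space representation of $\cA$ over $\omega_x$,
which contradicts $\cA_x=0$.
\end{proof}

\subsection{Replacing a diagram by a net}

\begin{proposition}
\label{prop.res}
Assume that $\Xob=X$. There are a functor $\Phi$ from diagrams over $K$ to nets over $K$, and a natural
local isomorphism $p:\Phi\cG\to\cG$ such that each $p_Y$ is surjective.
\end{proposition}

\begin{proof}
Let $(\cG,\jmath)_K$ be a diagram. Define $\cF_Y$ by adjoining a new unit to the full free product, taken in the category of
not necessarily unital $\rC^*$-algebras, of the algebras $\cG_{Y_0}$ with $Y_0\in K$, $Y_0\subseteq Y$.
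For $Y\subseteq Y'$, the canonical map $\cF_Y\to\cF_{Y'}$ has a left inverse, which kills the additional free factors.
So $\cF$ is a net. The maps $\jmath_{YY_0}$ define surjections $u_Y:\cF_Y\to\cG_Y$, which form a morphism of diagrams.

Let $\cT$ be the commutative net of \S\ref{sec.T}. Then $\cF\otimes\cT$ is a net. Put
\[
N_Y:=\ker(u_Y\otimes\id:\cF_Y\otimes\cT_Y\to\cG_Y\otimes\cT_Y) \ ,\qquad
\cP_Y:=\begin{pmatrix}\cF_Y\otimes1+N_Y & N_Y\\ N_Y & \cF_Y\otimes\cT_Y\end{pmatrix} \ .
\]
In other words, $\cP_Y$ is the inverse image in $M_2(\cF_Y\otimes\cT_Y)$ of the algebra of diagonal matrices over
$\cG_Y\otimes\cT_Y$ whose first entry is in $\cG_Y\otimes1$. So it is a unital $\rC^*$-algebra, and $\Phi\cG:=\cP$ is
a subnet of $M_2(\cF\otimes\cT)$. Since $\cT_Y\neq0$, the formula
\[
(u_Y\otimes\id)(m_{11})=p_Y(m)\otimes1 \ ,\qquad m\in\cP_Y \ ,
\]
defines a surjective morphism $p_Y:\cP_Y\to\cG_Y$. All these constructions are natural in $Y$ and in $\cG$.

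The kernel of $p_Y$ consists of the matrices with $m_{11}\in N_Y$. We claim that it is the ideal generated by the matrix unit
$e:=e_{22}\in\ker p_Y$. If $m_{11}=0$, then $m=em+me-eme$ is in that ideal. For positive $n\in N_Y$, so is
$ne_{11}=(n^{1/2}e_{12})\,e\,(n^{1/2}e_{21})$. This proves the claim.

Fix $x\in X$. The maps $t\mapsto\e^x_Y((1\otimes t)e)$, $Y\in\omega_x$, form a morphism, not required to be unital,
from $\cT|_{\omega_x}$ into $\cP_x$. As $\omega_x$ contains an obstruction, (\ref{eq.T}) gives $\e^x_Y(e)=0$,
first for $Y$ in that obstruction and then, by connectedness, for all $Y\in\omega_x$.
By the claim, $\e^x_Y:\cP_Y\to\cP_x$ factors through $p_Y$. The resulting maps $\cG_Y\to\cP_x$ induce a morphism
$\cG_x\to\cP_x$, and on the generators it is inverse to the morphism induced by $p$. So $p$ is a local isomorphism.
\end{proof}

\subsection{The range of the functor}

\begin{theorem}
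\label{thm.range}
The following conditions on the base $K$ are equivalent:
\begin{itemize}
\item[(i)] every locally unital $C_0(X)$-algebra is isomorphic to the $C_0(X)$-algebra of a net over $K$;
\item[(ii)] this holds for the algebras $C_0(Z)$, with $Z\subseteq X$ closed;
\item[(iii)] $\Xob=X$ and $K$ is separating;
\item[(iv)] $L$ induces an equivalence from the localization of $\Net(K)$ at the local isomorphisms to $\Alg(X)$.
\end{itemize}
In this case the functor $\Phi R:\Alg(X)\to\Net(K)$ is a right inverse of $L$, up to natural isomorphism.
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear.

Assume (ii). Then $K$ is separating by Lemma \ref{lem.crit}(ii). Given $x\in X$, choose $z\neq x$ and a net $\cA$ with
$\sA\simeq C(\{z\})$. This net is non-zero and $\cA_x=0$. By Proposition \ref{prop.point}, $x\in\Xob$. So (iii) holds.

Assume (iii). By Proposition \ref{prop.res} and Lemma \ref{lem.sep} we have natural isomorphisms
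\begin{equation}
\label{eq.right}
L\Phi R\sB\xrightarrow{\ Lp\ }LR\sB\xrightarrow{\ \bar\lambda\ }\sB \ ,\qquad \sB\in\Alg(X) \ .
\end{equation}
Now let $\cA$ be a net. By (\ref{eq.tri}) and Lemma \ref{lem.sep}, $\eta:\cA\to RL\cA$ is a local isomorphism.
Since $p\circ\Phi\eta=\eta\circ p$, so is $\Phi\eta$. We obtain natural local isomorphisms of nets
\[
\cA\xleftarrow{\ p\ }\Phi\cA\xrightarrow{\ \Phi\eta\ }\Phi RL\cA \ .
\]
In the localized category they give a natural isomorphism between the identity and $\Phi RL$.
Together with (\ref{eq.right}), this shows that $\Phi R$ is a quasi-inverse of the functor induced by $L$, and proves (iv).
\end{proof}

\begin{corollary}
\label{cor.deg}
Under the conditions of Theorem \ref{thm.range}, every locally unital $C_0(X)$-algebra is the $C_0(X)$-algebra of a degenerate net.
\end{corollary}

\begin{proof}
Let $(\pi,U)$ be a representation of $\cP:=\Phi R\sB$. As $X$ has no isolated points, a given $Y\in K$ contains two points $x\neq x'$.
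Over $\omega_x$ and over $\omega_{x'}$, $\pi$ is equivalent to a Hilbert space representation.
So $\pi_Y$ vanishes on the kernels of $\e^x_Y$ and $\e^{x'}_Y$.
Choose $f\in C_b(X)$ with $f(x)=0$ and $f(x')=1$, and $m\in\cP_Y$ with $p_Y(m)=\iota(f)$.
By (\ref{eq.right}), $\e^x_Y(m)=0$ and $\e^{x'}_Y(1-m)=0$. Hence $\pi_Y(1)=0$.
\end{proof}

\begin{remark}
\label{rem.deg}
(i) Degenerate nets cannot be avoided in Theorem \ref{thm.range}. A non-zero representation of a net gives a non-zero
representation of each $\cA_x$, so an algebra with a zero fibre comes only from degenerate nets.

(ii) Let $X$ be compact and metrizable, and let $K$ be a good base, in the sense of \cite{RV}, satisfying the conditions
of Theorem \ref{thm.range}. By the corollary there is a net with $\sA\simeq C(X)$ whose only Fredholm module,
in the sense of \cite[Def.~5.1]{RV}, is zero. On the other hand, $RK^0(\sA)\simeq K^0(X)\neq0$ \cite[Prop.~2.20]{Kas88}.
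So the cycles provided by \cite[Theorem 5.3]{RV} need not generate $RK^0(\sA)$.
\end{remark}

\section{Applications and examples}
\label{sec.ex}

\paragraph{Geodesic balls.}
Let $X$ be a complete, connected Riemannian manifold of positive dimension, with distance $d$ and injectivity radius $\inj(X)>0$.
For a real number $r$ with $0<r\leq\inj(X)$, the open balls
\[
K_r:=\{B(c,s): c\in X \ ,\ 0<s<r\}
\]
form a base of contractible, relatively compact sets. We have
\begin{equation}
\label{eq.incl}
B(c,s)\subseteq B(c',s')\ \iff\ d(c,c')\leq s'-s \ .
\end{equation}
The implication from right to left is the triangle inequality. Conversely, assume the inclusion.
Then $d(c,c')<s'$, and we may extend a minimizing unit speed geodesic $\gamma$ from $c'$ to $c$ up to time $s'$.
As $s'<\inj(X)$, the point $\gamma(s')$ is not in $B(c',s')$, hence not in $B(c,s)$.
So $s\leq d(c,\gamma(s'))\leq s'-d(c,c')$.

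By (\ref{eq.incl}), a ball of $K_r$ determines its centre and radius, and
\[
B(c,s)^\vee:=B(c,r-s)
\]
is an order-reversing involution of $K_r$. For $W\subseteq X$ open, the upper set
$D(W):=\{Y\in K_r:Y^\vee\subseteq W\}$ is therefore anti-isomorphic to a base of contractible sets of $W$.
By (\ref{eq.nerve}),
\begin{equation}
\label{eq.DW}
|D(W)|\ \text{ is weakly equivalent to }\ W \ .
\end{equation}

\begin{theorem}
\label{thm.balls}
\begin{itemize}
\item[(i)] If $\dim X=1$, then $K_r$ is graph-like. So every net over $K_r$ embeds in its $C_0(X)$-algebra,
which is a continuous subbundle of a locally constant bundle.
\item[(ii)] If $\dim X\geq2$, then $\Xob=X$. So there is a net of non-zero commutative algebras over $K_r$
whose $C_0(X)$-algebra is zero.
\item[(iii)] If $\dim X\geq2$ and $r<\inj(X)$, then every locally unital $C_0(X)$-algebra is the $C_0(X)$-algebra of a net
over $K_r$, and $\Alg(X)$ is equivalent to the localization of $\Net(K_r)$ at the local isomorphisms.
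\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $D$ be a connected upper set with lower bound $Y$. Then $D^\vee$ is a connected, downward closed family of
subintervals of the interval $Y^\vee$. So it is a base of its union, which is an interval.
By (\ref{eq.nerve}), $D^\vee$ and $D$ are simply connected. Now apply Theorem \ref{thm.faith}.

(ii) Let $n:=\dim X$ and $Y\in K_r$. The ball $Y^\vee$ contains an open set $W$ homeomorphic to $S^1\times\bR^{n-1}$.
Then $Y$ is a lower bound of $D(W)$, which is an obstruction by (\ref{eq.DW}).
So $\Xob=X$, and $L\cT=0$ by Proposition \ref{prop.point}.

(iii) By (ii) and Theorem \ref{thm.range}, it suffices to check the hypothesis of Lemma \ref{lem.crit}(i).
From (\ref{eq.incl}) we get $\st(B(c,s))\subseteq B(c,2r-s)$, so the stars are relatively compact.
Given $x\neq z$, there is a point $c$ with
\[
d(c,x)<r<d(c,z) \ .
\]
Indeed, if $d(x,z)>r$ we take $c=x$. Otherwise we extend a minimizing unit speed geodesic $\gamma$ from $z$ to $x$,
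and take $c=\gamma(r+\delta)$ with $0<\delta<d(x,z)$ and $r+\delta<\inj(X)$.
For $s$ close enough to $r$, we then have $x\in B(c,s)$ and $2r-s<d(c,z)$.
So $z$ is not in the closure of the star of $B(c,s)$.
\end{proof}

For $X=S^1$ and $r=\inj(X)$, $K_r$ is the base of intervals with proper closure used in conformal field theory.
Part (i) recovers the injectivity theorem of \cite{RV12b}, and adds that the $C(S^1)$-algebra of any such net is a continuous bundle.
By contrast, part (iii) shows that nets over the small discs of $S^2$ produce all unital $C(S^2)$-algebras.
These include the non-trivial bundles of matrix algebras, which are not locally constant, and algebras that are not continuous bundles.

\medskip

Theorem \ref{thm.faith} compares injectivity with the faithfulness of $\tau$ for all the nets over $K$ at once.
For a single net the two properties are not equivalent.

\begin{example}[A degenerate net that embeds in its $C_0(X)$-algebra]
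Take $X=\bR^2$, $r=1$ and $W:=\{z:|z|>1\}$. By (\ref{eq.DW}), $D:=D(W)$ is connected with fundamental group $\bZ$.
Since $K_1$ is simply connected, Lemma \ref{lem.T} shows that the net $\cT^D$ is degenerate.

Fix $x\in X$. If $Y\in D\cap\omega_x$, then $Y^\vee\subseteq W\cap B(x,1)$.
The inequalities $|z|>1>|z-x|$ imply $\langle z,x\rangle>0$. So $D\cap\omega_x\subseteq D(W_x)$, where
$W_x:=\{z\in W:\langle z,x\rangle>0\}$ is empty or simply connected.
By (\ref{eq.DW}), the net bundle $\cT^D|_D$ is trivial over $D(W_x)$.
Hence $\cT^D|_{\omega_x}$ has a morphism into $\ell^\infty(\bZ)$ that is injective on each fibre.
Thus all the maps $\e^x_Y$ are injective.
\end{example}

\paragraph{Spacetimes with compact Cauchy surfaces.}
We conclude with a topological restriction on graph-like bases, which involves no metric.

\begin{proposition}
\label{prop.hom}
If a poset $K$ is graph-like, then $H_n(|\Omega|;G)=0$ for every upper set $\Omega\subseteq K$, every $n\geq2$
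and every abelian group $G$.
\end{proposition}

\begin{proof}
We argue by induction on $n$. We know that $H_{n-1}$ vanishes on the upper sets contained in some $K^a$:
for $n=2$ by Definition \ref{def.gl}, and for $n>2$ by the inductive hypothesis.
A cycle involves only finitely many elements, so it suffices to treat $\Omega=K^{a_1}\cup\dots\cup K^{a_m}$.
Put $\Omega':=K^{a_1}\cup\dots\cup K^{a_{m-1}}$. A chain lies in every upper set that contains its least element,
so $|\Omega|=|\Omega'|\cup|K^{a_m}|$. In the Mayer--Vietoris sequence
\[
H_n(|\Omega'|;G)\oplus H_n(|K^{a_m}|;G)\to H_n(|\Omega|;G)\to H_{n-1}(|\Omega'\cap K^{a_m}|;G)
\]
the last group is zero, and $|K^{a_m}|$ is a cone. The assertion follows by induction on $m$.
\end{proof}

\begin{corollary}
\label{cor.spacetime}
Assume that $H_n(X;G)\neq0$ for some $n\geq2$ and some abelian group $G$, and let $K$ be any base of contractible,
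relatively compact open sets. Then $\Xob\neq\emptyset$. In particular, there is a net of non-zero commutative $\rC^*$-algebras
over $K$ that is degenerate, and whose $C_0(X)$-algebra vanishes on a non-empty open set.
\end{corollary}

\begin{proof}
By (\ref{eq.nerve}) and Proposition \ref{prop.hom}, $K$ is not graph-like.
The net $\cT$ has the stated properties by Proposition \ref{prop.point} and Remark \ref{rem.deg}(i).
\end{proof}

With $G=\bZ_2$, the corollary applies to all closed manifolds $\Sigma$ of dimension at least two, and to the products $\bR\times\Sigma$.
It thus covers the base of diamonds \cite{BR09} of any globally hyperbolic spacetime with a compact Cauchy surface
of dimension at least two, for instance de Sitter spacetime of dimension at least three.
A commutative net satisfies Einstein causality trivially. So on these spacetimes the hypothesis of injectivity
in \cite[Prop.~4.13]{RV} cannot be dropped, even for causal nets.

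\appendix

\section{Saturated representations}
\label{app}

We put here, in the form needed in \S\ref{sec.poset}, the device of Blackadar \cite{Bla78} that was applied to nets in \cite{RV12b}.
Fix an infinite cardinal $\kappa$, and consider non-zero unital $\rC^*$-algebras $A$ with $2^{\mathrm{card}\,A}\leq\kappa$.
A representation of $A$ is \emph{small} if its Hilbert space has dimension at most $\kappa$.
It is \emph{saturated} if it is small and every small representation of $A$ is equivalent to one of its subrepresentations.

\begin{lemma}
\label{lem.sat}
\textbf{(i)} Saturated representations of $A$ exist, are faithful, and are all unitarily equivalent.
\textbf{(ii)} The direct sum of a saturated representation and a small one is saturated.
\textbf{(iii)} If $y:B\to A$ is a unital monomorphism and $\pi$ is a saturated representation of $A$,
then $\pi\circ y$ is a saturated representation of $B$.
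\end{lemma}

\begin{proof}
(i) The algebra $A$ has at most $2^{\mathrm{card}\,A}$ states, and each cyclic representation has dimension at most $\mathrm{card}\,A$.
So the direct sum of $\kappa$ copies of the universal representation is small, and it is faithful.
It is saturated, because a small representation is a direct sum of at most $\kappa$ cyclic ones.
Two saturated representations embed in each other. They are therefore equivalent, by the Schr\"oder--Bernstein theorem
for projections in the commutant of their direct sum.

(ii) This is immediate from the definition.

(iii) Every state of $y(B)$ extends to $A$, so every cyclic representation of $B$ is contained in $\si\circ y$ for some
cyclic representation $\si$ of $A$. Taking direct sums, every small representation of $B$ is contained in $\si\circ y$
for some small representation $\si$ of $A$. Hence it is contained in $\pi\circ y$.
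\end{proof}

\begin{thebibliography}{99}

\bibitem{Bla78} B.~Blackadar, Weak expectations and nuclear $\rC^*$-algebras,
\emph{Indiana Univ. Math. J.} \textbf{27} (1978), 1021--1026.

\bibitem{BR09} R.~Brunetti, G.~Ruzzi, Quantum charges and spacetime topology: the emergence of new superselection sectors,
\emph{Commun. Math. Phys.} \textbf{287} (2009), 523--563. arXiv:0801.3365.

\bibitem{Che16} R.~Chen, Amalgamable diagram shapes, arXiv:1606.06777.

\bibitem{DI} D.~Dugger, D.~C.~Isaksen, Hypercovers in topology, arXiv:math/0111287;
published as Topological hypercovers and $\mathbb{A}^1$-realizations, \emph{Math. Z.} \textbf{246} (2004), 667--689.

\bibitem{Fre90} K.~Fredenhagen, Generalizations of the theory of superselection sectors,
in \emph{The algebraic theory of superselection sectors} (D.~Kastler, ed.), World Scientific, 1990.

\bibitem{Kas88} G.~G.~Kasparov, Equivariant $KK$-theory and the Novikov conjecture,
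\emph{Invent. Math.} \textbf{91} (1988), 147--201.

\bibitem{Nil96} M.~Nilsen, $\rC^*$-bundles and $C_0(X)$-algebras,
\emph{Indiana Univ. Math. J.} \textbf{45} (1996), 463--477.

\bibitem{RRV09} J.~E.~Roberts, G.~Ruzzi, E.~Vasselli, A theory of bundles over posets,
\emph{Adv. Math.} \textbf{220} (2009), 125--153.

\bibitem{RV12} G.~Ruzzi, E.~Vasselli, A new light on nets of $\rC^*$-algebras and their representations, arXiv:1005.3178.

\bibitem{RV12b} G.~Ruzzi, E.~Vasselli, Representations of nets of $\rC^*$-algebras over $S^1$, arXiv:1104.3527.

\bibitem{RV} G.~Ruzzi, E.~Vasselli, The $C_0(X)$-algebra of a net and index theory, arXiv:1212.2801.

\bibitem{RV13} G.~Ruzzi, E.~Vasselli, The $K$-homology of nets of $\rC^*$-algebras, arXiv:1312.2944.

\end{thebibliography}

\end{document}
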